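\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\LARGE\bf The growth of torsion in matching complexes}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Miyata and Ramos proved that a single integer annihilates the torsion in the $i$th homology of the matching complex of every graph of genus at most $g$. We determine the double logarithm of the least such integer up to a constant factor, uniformly in $i$ and $g$. It has order $i^2$ when the genus is unrestricted, and order $g\log g$ when the degree is unrestricted. We also determine, up to constant factors, the size of the graphs needed to generate the homology.
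\end{quote}}

\section{Introduction}

This paper concerns the homology of the matching complexes of all graphs at once. Noetherianity arguments show that, in a fixed degree, this homology has finitely many generators and bounded torsion. Our aim is to find how large the generators and the torsion are.

A \textbf{graph} is finite and may have loops and parallel edges. Its \textbf{genus} is its first Betti number. The \textbf{matching complex} $\cM(G)$ has as its faces the sets of pairwise disjoint non-loop edges of $G$. Let $\cG_{\le g}$ be the category of connected graphs of genus at most $g$ and minor morphisms, as in \cite{MR}; we allow $g=\infty$. Realizing $G'$ as a minor of $G$ gives an inclusion $\cM(G')\subseteq\cM(G)$, and these inclusions make $G\mapsto H_i(\cM(G);\Z)$ a $\cG_{\le g}^{\rm op}$-module.

Miyata and Ramos \cite[Theorem 1.2]{MR} proved that this module is finitely generated when $g$ is finite, and that its torsion is annihilated by a positive integer. We write $\epsilon_{i,g}$ for the least such integer. Ai and Shi \cite{AS} recently obtained both conclusions for $g=\infty$, and for bounded degree complexes as well, from the labelled graph minor theorem. Neither proof gives a bound on $\epsilon_{i,g}$ or on the size of the generators. Lower bounds have come from complete and complete bipartite graphs, where $3$-torsion was found by Bouc \cite{Bou} and by Shareshian and Wachs \cite{SW}, and torsion of orders $5$, $7$, $11$ and $13$ by Jonsson \cite{Jon}.

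\subsection{Torsion in the matching complex}

Let $\epsilon_{\infty,g}$ be the least common multiple of the $\epsilon_{i,g}$ over all $i$; its finiteness is part of our result. Let $q_{i,g}$ be the largest prime power dividing $\epsilon_{i,g}$, that is, the largest prime power order of a single homology class. All constants implied by the symbols $O$ and $\asymp$ are absolute.

\begin{theorem}\label{main}
There is a constant $c_0$ such that the following holds for all $i,g\ge c_0$, one of which may be infinite. If $n=\min(i,g)$ and $h=\min(i^2,g)$, then
\[
\log\log\epsilon_{i,g}\asymp h\log\frac{2n^2}{h}
\qquad\text{and}\qquad
\log\log q_{i,g}\asymp n\log\frac{2h}{n}.
\]
\end{theorem}

There are thus three regimes:
\[
\begin{array}{c|ccc}
 & g\le i & i\le g\le i^2 & g\ge i^2\\ \hline
\log\log\epsilon_{i,g} & g\log g & g\log(2i^2/g) & i^2\\
\log\log q_{i,g} & g & i\log(2g/i) & i\log i
\end{array}
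\]
The lower bounds rest on the following construction.

\begin{theorem}\label{realize}
Let $2\le n\le h\le n^2$ be integers. Each of the following groups is a direct summand of a homology group of $\cM(G)$, for some graph $G$ with $O(n)$ vertices and $O(h)$ edges:
\begin{itemize}
\item[(a)] $\Z/m$, for every odd positive integer $m<(2n^2/h)^h$;
\item[(b)] $\Z/3^L$, for some integer $L\ge(2h/n)^{n/2}$.
\end{itemize}
\end{theorem}

For example, $O(n)$ vertices suffice for every odd order below $2^{n^2}$, and also for a class whose order is a power of $3$ exceeding $3^{n^{n/2}}$.

\subsection{Generators}

Let $v_{i,g}$ be the least $v$ such that the $\cG_{\le g}^{\rm op}$-module $H_i(\cM(-);\Z)$ is generated by graphs with at most $v$ vertices. Define $e_{i,g}$ in the same way using edges.

\begin{theorem}\label{gens}
For all $i\ge1$ and $0\le g\le\infty$,
\[
3(i+1)\le v_{i,g}\le5(i+1)
\qquad\text{and}\qquad
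e_{i,g}\asymp i+\min(i^2,g).
\]
\end{theorem}

Our proofs use no well-quasi-ordering. Section \ref{sec:reg} contains a regularity bound from commutative algebra. In Section \ref{sec:graphs} we simplify graphs of bounded genus, and show that matching complexes can simulate abelian groups presented by small Boolean circuits. The three theorems are deduced in Section \ref{sec:app}.

\begin{remark}
Our upper bounds hold at every prime, but our constructions invert $2$ and give no lower bound on the $2$-part of $\epsilon_{i,g}$. We also do not know whether $v_{i,g}$ always equals $3(i+1)$.
\end{remark}

\section{Regularity of weighted matching complexes}\label{sec:reg}

Let $B$ be a Noetherian local ring with infinite residue field. Give $P=B[x_1,\dots,x_N]$ the standard grading, and put $\fm=(x_1,\dots,x_N)$. The \textbf{regularity} of a finitely generated graded $P$-module $M$ is
\[
\reg M=\sup\{d+j\mid H^j_\fm(M)_d\ne0\}.
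\]
We use two standard facts: $H^j_\fm(M)_d=0$ for large $d$, and $M$ is generated in degrees at most $\reg M$ \cite[Chapter 16]{BS}.

A \textbf{weighted graph} $\Gamma$ has finitely many vertices and edges. Each edge $e$ either has two distinct ends and weight $w_e=1$, or is a \textbf{half-edge}, with one end and a weight $w_e\in P_1$. We call $\Gamma$ \textbf{split} if every set of half-edge weights spans a direct summand of the $B$-module $P_1$. Let $K(\Gamma)$ be the complex of free $P$-modules spanned by the matchings of $\Gamma$, with
\[
\partial(e_1\wedge\dots\wedge e_k)=\sum_j(-1)^{j-1}w_{e_j}\,e_1\wedge\dots\wedge\widehat{e_j}\wedge\dots\wedge e_k.
\]
The internal degree of a matching is its number of half-edges, so $\partial$ preserves internal degree. The proof below adapts the approximation method of Derksen and Sidman \cite{DS}.

\begin{theorem}\label{reg}
If $\Gamma$ is split, then $\reg H_k(K(\Gamma))\le2k$ for all $k$.
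\end{theorem}

\begin{proof}
We use induction on $k$, the case $k<0$ being trivial, and then on $N$. Put $M=H_k(K(\Gamma))$ and $M'=H_{k-1}(K(\Gamma))$. If $N=0$, then $M$ is concentrated in degrees at most $k$. Suppose that $N>0$.

Consider the following finitely many proper submodules of $P_1$: the zero module, the proper submodules spanned by weights, and $\fp\cap P_1$ for each associated prime $\fp\not\supseteq\fm$ of $M$ or $M'$. By Nakayama's lemma, their images modulo the maximal ideal of $B$ are proper subspaces. Choose $x\in P_1$ whose image avoids all of them. Then $P/xP$ is a polynomial ring in $N-1$ variables, and the reduction $\bar\Gamma$ of $\Gamma$ modulo $x$ is split. Moreover, $(0:_Mx)$ and $(0:_{M'}x)$ are $\fm$-torsion.

There is an exact sequence
\[
0\to M/xM\to H_k(K(\bar\Gamma))\to(0:_{M'}x)(-1)\to0.
\]
By induction, the middle term has regularity at most $2k$, and the last term is $\fm$-torsion and lives in degrees at most $2k-1$. Hence $\reg M/xM\le2k$.

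For $j\ge1$ we have $H^j_\fm(M/(0:_Mx))=H^j_\fm(M)$, which gives an exact sequence
\[
H^{j-1}_\fm(M/xM)_{d+1}\to H^j_\fm(M)_d\xrightarrow{\ x\ }H^j_\fm(M)_{d+1}.
\]
Its first term vanishes when $d+j>2k$. By descending induction on $d$, so does $H^j_\fm(M)_d$.

It remains to consider $z\in H^0_\fm(M)_d$ with $d>2k$. Its image in $M/xM$ vanishes, so $z=xz'$ with $z'$ of degree $d-1\ge2k$. The element $z'$ is $\fm$-torsion because $z$ and $(0:_Mx)$ are. If the half-edge weights do not span $P_1$, then after a change of variables they do not involve $x_N$. In that case $x_N$ is a nonzerodivisor on $M$, and $z=0$. So assume that they span $P_1$.

Fix a vertex $s$. Sorting matchings by the edge that covers $s$ gives an exact sequence
\[
H_k(K(\Gamma-s))\to M\to\bigoplus_{e\ni s}H_{k-1}(K(\Gamma_e))(-\deg w_e),
\]
where $\Gamma_e$ is obtained by deleting the ends of $e$ and all edges meeting them. By induction, the $\fm$-torsion of the last term lives in degrees at most $2k-1$. Thus $z'$ is represented by a cycle $c$ of $K(\Gamma-s)$. For each half-edge $e$ at $s$ we have $\partial(e\wedge c)=w_ec$, so $w_ez'=0$. Since $s$ was arbitrary, $P_1z'=0$, and therefore $z=xz'=0$.
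\end{proof}

\section{Graphs and circuits}\label{sec:graphs}

Graphs in this section need not be connected. A family $\cF$ of subsets of a finite set $E$ is \textbf{convex} if it contains every set lying between two of its members. It then spans a subquotient $C(\cF)$ of the complex $\bigwedge\Z^E$, whose differential is the derivation with $\partial e=1$ for $e\in E$. We grade $C(\cF)$ by cardinality and write $\sH_k(\cF)$ for its homology. For the family of matchings of $G$ we write $C(G)$ and $\sH_k(G)$, so that
\[
\sH_k(G)=\widetilde H_{k-1}(\cM(G);\Z).
\]

If $E=Y\sqcup Z$, the \textbf{fiber} of $\cF$ over $y\subseteq Y$ is $\{z\subseteq Z\mid y\cup z\in\cF\}$. When $C(\cF)$ is filtered by the number of elements of $Y$, the associated graded complex is the sum of the shifted complexes of the fibers. We will check that maps are quasi-isomorphisms on such graded complexes.

\subsection{Local modifications}

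The first lemma substitutes a monotone function for a variable, and the second makes three copies of a variable.

\begin{lemma}\label{subst}
Let $\Delta$ be a downward closed family on $Y\sqcup\{c\}$, and let $f:2^Y\to\{0,1\}$ be increasing. Let $\Delta'$ consist of the $y\subseteq Y$ such that $y\in\Delta$ if $f(y)=0$, and $y\cup\{c\}\in\Delta$ if $f(y)=1$. Form $\Delta''$ from $\Delta$ by adjoining elements $a,b$, subject only to these conditions: a member contains neither $\{a,b\}$ nor $\{b,c\}$, and it contains $a$ only if $f$ vanishes on its intersection with $Y$. Then $\sH_{k+1}(\Delta'')\cong\sH_k(\Delta')$.
\end{lemma}

\begin{proof}
Send $y\wedge a$ and $y\wedge c$ to $y$, and send all other basis elements to zero. This is a chain map $C(\Delta'')\to C(\Delta')$ of degree $-1$, because $\partial(a\wedge c)=c-a$. Over $y\in\Delta'$, the fiber of $\Delta''$ is one of
\[
\{\emptyset,a,b,c,ac\},\qquad\{\emptyset,a,b\},\qquad\{\emptyset,b,c\}.
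\]
Its homology is $\Z$, generated by $a-b$ or $c-b$, and this generator maps to $y$. Over any other $y$ the fiber is empty or equal to $\{\emptyset,b\}$, and has no homology.
\end{proof}

\begin{lemma}\label{copy}
Let $\Delta$ be a downward closed family on $Y\sqcup\{c_1,c_2,c_3\}$. Define $\Delta'$ on $Y\sqcup\{c\}$ by letting $y\in\Delta'$ when $y\in\Delta$, and $y\cup\{c\}\in\Delta'$ when $y\cup\{c_1,c_2,c_3\}\in\Delta$. Form $\Delta''$ from $\Delta$ by adjoining $b_1,b_2,b_3$, subject only to the condition that no member contains $\{b_1,b_2,b_3\}$ or any $\{b_j,c_j\}$. Then $\sH_{k+2}(\Delta'')\cong\sH_k(\Delta')$.
\end{lemma}

\begin{proof}
Put $\zeta=(c_1-b_1)\wedge(c_2-b_2)\wedge(c_3-b_3)+b_1\wedge b_2\wedge b_3$. No forbidden set occurs in $\zeta$, and $\partial\zeta=\partial(b_1\wedge b_2\wedge b_3)$. Hence $y\wedge c\mapsto y\wedge\zeta$ and $y\mapsto y\wedge\partial\zeta$ define a chain map $C(\Delta')\to C(\Delta'')$ of degree $2$.

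Filter the target by the number of elements other than the $b_j$, and filter the source by cardinality with $c$ counted three times. Over a member of $\Delta$ containing no $c_j$, the fiber is the boundary of a triangle, with homology generated by $\partial\zeta$. Over a member containing one or two of the $c_j$, it is a nonempty simplex. Over a member containing all three, it is $\{\emptyset\}$. Since the leading term of $\zeta$ is $c_1\wedge c_2\wedge c_3$, the graded map is a quasi-isomorphism.
\end{proof}

The next three reductions are known in the setting of independence complexes \cite{Eng,MT,Cso}. We include their short proofs.

\begin{lemma}\label{reduce}
Let $G$ be a loopless graph.
\begin{itemize}
\item[(a)] If $e,e'$ are parallel edges with ends $u,v$, then
\[
\sH_k(G)=\sH_k(G\setminus e')\oplus(e'-e)\wedge\sH_{k-1}(G-u-v).
\]
\item[(b)] If $e=\ell u$ is the only edge at $\ell$, then
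\[
\sH_k(G)=\bigoplus_{e'=uw,\ e'\ne e}(e'-e)\wedge\sH_{k-1}(G-\ell-u-w).
\]
\item[(c)] If $G'$ is obtained by replacing an edge of $G$ with a path of four edges, then $\sH_{k+1}(G')\cong\sH_k(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), replace each basis element $e'\wedge\sigma$ by $(e'-e)\wedge\sigma$. This splits $C(G)$ into the indicated subcomplexes, together with a cone with apex $e$ in case (b). For (c), replace the edge $e=uv$ by pendant edges $e$ at $u$ and $c$ at $v$. Apply Lemma \ref{subst} to the matchings of this graph, with $f(y)=1$ exactly when $e\in y$.
\end{proof}

Let $G^+$ be obtained from $G$ by adding a path $\ell uw$ on three new vertices and joining $w$ to one vertex in each component of $G$. Then $G^+$ is connected and has the same genus as $G$. By (b), extracting the coefficient of the edge $uw$ gives an isomorphism
\begin{equation}\label{plus}
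\sH_{k+1}(G^+)\cong\sH_k(G).
\end{equation}

\begin{proposition}\label{genus}
If $G$ has genus at most $g$, then $\sH_k(G)$ is a direct sum of groups $\sH_j(F)$, where $j\le k$ and $F$ is a simple graph with at most $12g$ vertices and at most $12g$ edges.
\end{proposition}

\begin{proof}
Discard loops and isolated vertices, and use Lemma \ref{reduce} to lower the number of edges for as long as possible. The genus never increases. Each graph $F$ that remains is simple, has no vertex of degree less than two, and has no path on five vertices whose three inner vertices have degree two. A component of genus one is therefore a cycle of length at most four. A component of genus $b\ge2$ is a subdivision of a graph of minimum degree at least three. That graph has at most $3(b-1)$ edges, and each is divided into at most four. Finally, $F$ has no more vertices than edges.
\end{proof}

\subsection{Monotone circuits}

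A \textbf{circuit} is built from constants, NOT gates, and AND and OR gates with two inputs. It is \textbf{monotone} if it has no NOT gates. A circuit \textbf{on a graph} $X$ has one input $\chi_v$ for each vertex $v$. We evaluate it on a matching by setting $\chi_v=1$ exactly when $v$ is covered.

\begin{proposition}\label{simulate}
Let $X$ be a loopless graph with $n\ge1$ vertices and $h$ edges, and let $f_0,f_1$ be monotone circuits on $X$ with $s$ gates in total. Let $\cF$ be the convex family of matchings on which $f_0=0$ and $f_1=1$. There are an integer $d$ and a graph $G$, with $O(n+s)$ vertices and $O(h+n+s)$ edges, such that $\sH_k(\cF)[1/2]$ is a direct summand of $\sH_{k+d}(G)[1/2]$ for all $k$.
\end{proposition}

\begin{proof}
We may assume that $\cF\neq\emptyset$. Add an isolated edge $t$ to $X$, and consider the matchings on which $F=f_0\vee(t\wedge f_1)$ vanishes. Those with $f_1=0$ form a cone with apex $t$, and the others form $\cF$. So this downward closed family has the same homology as $\cF$. Since $F$ is nonconstant, we may simplify its circuit so that it has no constants and each gate has distinct inputs.

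We call the elements of the ground set variables. A \textbf{clause} of capacity $1$ or $2$ on a set of variables requires that at most that many of them be present. Initially our family is defined by the condition $F=0$ and one clause of capacity $1$ for each vertex.

\emph{Removing the circuit.} Process the nodes of $F$ in order, from the inputs to the output. At each node, apply Lemma \ref{subst} with $f$ the function computed there and $\Delta$ the family obtained by replacing the node with a new variable $c$. Then $\Delta'$ is the current family, and we replace it by $\Delta''$. This adds clauses of capacity $1$ on $\{a,b\}$ and $\{b,c\}$. The condition that $a$ excludes $f=1$ is expressed as follows:
\begin{itemize}
\item for an input $\chi_v$, add $a$ to the clause of $v$;
\item for a gate $x\vee x'$, add clauses of capacity $1$ on $\{a,x\}$ and $\{a,x'\}$;
\item for a gate $x\wedge x'$, add a clause of capacity $2$ on $\{a,x,x'\}$.
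\end{itemize}
At the end $F$ is a single variable, and we impose $F=0$ by deleting it. There are now $O(n+s)$ clauses. Each edge of $X$ occurs in two of them, and the other variables have $O(n+s)$ occurrences altogether.

\emph{Limiting occurrences.} Suppose that $c$ occurs in $p\ge3$ clauses. Rename one occurrence $c_1$, another $c_2$, and the rest $c_3$, and apply Lemma \ref{copy}. Then $c_3$ occurs in $p-1$ clauses and the other five new variables occur in two each. After $O(n+s)$ such steps, and after adding vacuous clauses, every variable occurs in exactly two clauses. Regard the clauses as the vertices, and the variables as the edges, of a loopless graph $Q$. Our family has become the family $\Delta$ of edge sets of $Q$ whose degree at each vertex is at most its capacity.

\emph{Removing capacity two.} We use an averaging argument of the kind that Jonsson applies to complete graphs \cite{Jon}. Form $G$ by replacing each vertex of capacity $2$ by two copies, and each edge of $Q$ by one edge for every choice of copies of its ends. The projection $E(G)\to E(Q)$ induces a chain map $C(G)\to C(\Delta)$.

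A lift of $\sigma\in\Delta$ is a matching that projects bijectively onto $\sigma$. The lifts of $\sigma$ form one orbit under the $2$-group that exchanges copies. By equivariance, the uniform distribution on these lifts restricts to the uniform distribution on the lifts of any subset of $\sigma$. Sending $\sigma$ to the average of its lifts is therefore a chain map over $\Z[1/2]$, and it is a section of the projection.
\end{proof}

\subsection{Boards and programs}

A \textbf{board} of size $r$ is a simple bipartite graph between \textbf{tokens} $1,\dots,r$ and \textbf{positions} $0,\dots,r$. A \textbf{state} $\pi$ is a matching that covers every token. Its \textbf{hole} $\eta(\pi)$ is the uncovered position. Two distinct states are \textbf{$j$-adjacent} if they agree on all tokens except $j$. A state is $j$-adjacent to at most one other, obtained by moving token $j$ into the hole.

A \textbf{program} consists of a set of symbols $W=\{1,2\}^N$, a distinguished symbol $o$, a subset $\Phi\subseteq W^3\times\{0,\dots,r\}$, and a function $\kappa:W\to\{0,\dots,r\}$ with $\kappa(o)=0$. A board and a program define an abelian group $A$. It has a generator $[a,\pi]$ for each symbol $a$ and state $\pi$, and its relations are
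\begin{align*}
[o,\pi]&=0,\\
[a,\pi]+[b,\pi]&=[c,\pi]&&\text{if }(a,b,c,\eta(\pi))\in\Phi,\\
[a,\pi]&=[a,\pi']&&\text{if $\kappa(a)\ne0$ and $\pi,\pi'$ are $\kappa(a)$-adjacent.}
\end{align*}
We call a family of programs \textbf{efficient} if $N=O(\log r)$ and both $\Phi$ and $\kappa$ are computed by circuits with $(\log r)^{O(1)}$ gates, integers being written in binary. The bound on gates holds whenever they can be computed in time polynomial in $\log r$.

\begin{proposition}\label{program}
Let $A$ be defined by an efficient program and a board of size $r\ge2$ with $h$ edges. Then the odd torsion subgroup of $A$ is a direct summand of some $\sH_j(G)$, where $G$ has $O(r)$ vertices and $O(r+h)$ edges.
\end{proposition}

\begin{proof}
Let $X$ be the disjoint union of the board and $3N$ stars, each with three leaves labelled $0,1,2$. Call the tokens and the centers of the stars left vertices; there are $k=r+3N$ of them. A matching of $X$ is a pair $(u,\rho)$. Here $\rho$ is a matching of the board, and $u$ is a word of length $3N$ in $0,1,2,*$, where $*$ records an uncovered center.

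Arrange the letters of $u$ cyclically, in three blocks of length $N$. For $\alpha\in\{1,2,3\}$ and $1\le\ell\le2N$, say that $u$ has \textbf{type} $(\alpha,\ell)$ if it has no $*$ and its zeros are exactly the $\ell$ letters following block $\alpha$. For such a word, let $u^*$ be obtained by changing the last of these zeros to $*$. For $a\in W$, let $a_\alpha$ be the word of type $(\alpha,2N)$ with $a$ in block $\alpha$.

We define a family $\cF$. With $\pi$ ranging over all states, its members of size $k$ are:
\begin{itemize}
\item[(T1)] $(u,\pi)$, where $u$ has a type $(\alpha,\ell)$ with $\ell<2N$;
\item[(T2)] $(abc,\pi)$, where $(a,b,c,\eta(\pi))\in\Phi$, or $(a,b,c)$ has the form $(a,o,a)$ or $(o,a,a)$;
\item[(T3)] $(o_\alpha,\pi)$ for $\alpha=1,2,3$;
\item[(T4)] $(a_1,\pi)$, where $\kappa(a)\ne0$.
\end{itemize}
Its members of size $k-1$ are:
\begin{itemize}
\item[(R1)] $(u^*,\pi)$, where $u$ has any type;
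\item[(R2)] $(a_1,\rho)$, where $\kappa(a)\ne0$ and $\rho$ covers exactly the tokens other than $\kappa(a)$.
\end{itemize}
Since it lies in two consecutive sizes, $\cF$ is convex.

\emph{The homology.} Orient matchings by an order on the left vertices, and multiply a matching that misses the $j$th left vertex by $(-1)^{j-1}$. All nonzero coefficients of $\partial$ are then $1$. Thus $\sH_{k-1}(\cF)$ is generated by (R1) and (R2), and each member of size $k$ imposes the relation that its faces in $\cF$ sum to zero.

A member (T1) has exactly two faces in $\cF$. They are $(u^*,\pi)$ and $(v^*,\pi)$, where $v$ is obtained by changing the letter after the zeros of $u$ to zero. These relations eliminate the generators (R1) with $\ell<2N$, one relation for each generator. A member (T2) has three faces in $\cF$, each with $*$ at the start of a block. After the elimination, its relation reads
\[
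(a_1^*,\pi)+(b_2^*,\pi)+(c_3^*,\pi)=0.
\]
The members (T3) give $(o_\alpha^*,\pi)=0$. The two special forms in (T2) therefore say that
\[
(a_1^*,\pi)=(a_2^*,\pi)=-(a_3^*,\pi).
\]
Call this element $[a,\pi]$. The remaining relations (T2) become $[a,\pi]+[b,\pi]=[c,\pi]$. Finally, (T4) says that $[a,\pi]=-(a_1,\rho)$, where $\rho$ is $\pi$ with token $\kappa(a)$ removed. Eliminating these generators (R2) leaves the adjacency relations of $A$, and any other generator (R2) occurs in no relation. Hence $\sH_{k-1}(\cF)$ is the direct sum of $A$ and a free abelian group.

\emph{The circuits.} For a matching of size $k$, membership in $\cF$ depends only on $u$ and the hole. For a matching of size $k-1$, it depends only on $u$ and the uncovered left vertex. The index of the unique $1$ in a list of $p$ bits can be found in binary with $O(p)$ gates: pad to a power of two, take the OR of the upper half as the leading digit, combine the two halves entrywise by OR, and repeat. All other tests take $(\log r)^{O(1)}$ gates. So there are circuits $\beta,\gamma$ on $X$ with $O(r)$ gates such that $\beta$ detects nonmembership in size $k$, and $\gamma$ detects membership in size $k-1$.

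We make them monotone as in Berkowitz's treatment of slice functions \cite{Ber}. By De Morgan's laws we may assume, at the cost of a constant factor, that only inputs are negated. Each negated input can be replaced, on matchings of the relevant size, by a monotone expression:
\begin{itemize}
\item in $\beta$, a position is uncovered exactly when all other positions are covered;
\item in $\gamma$, a left vertex is uncovered exactly when all other left vertices are covered;
\item a leaf is uncovered exactly when another leaf of its star is covered or, in the case of $\gamma$, the center is uncovered.
\end{itemize}
Using conjunctions of initial and final segments, all these expressions take $O(r)$ gates together. The same is true of the monotone functions $\theta_0$ and $\theta_1$ stating that no left vertex, respectively at most one, is uncovered. Now $\cF$ is defined by
\[
\theta_0\wedge\beta=0\qquad\text{and}\qquad\theta_0\vee(\theta_1\wedge\gamma)=1,
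\]
and Proposition \ref{simulate} completes the proof.
\end{proof}

\section{Applications to the matching complex}\label{sec:app}

\subsection{Generators}

The following lemma is an instance of Meshulam's domination bounds \cite{Mes}. In this subsection $\Lambda$ is $\Z$ or $\Z/m$.

\begin{lemma}\label{cover}
If $G$ is loopless and $\sH_k(G;\Lambda)\ne0$, then some set of at most $3k$ vertices meets every edge of $G$.
\end{lemma}

\begin{proof}
Let $\Ind L$ be the family of independent sets of a simple graph $L$. We claim that if $\sH_k(\Ind L;\Lambda)\ne0$, then $L$ has a set of at most $k$ edges such that every vertex is equal or adjacent to one of their ends. If $L$ has no edges, the hypothesis forces it to have no vertices. Otherwise choose an edge $xy$, and let $L'$ be obtained by deleting $x$, $y$ and their neighbors. The members of $\Ind(L\setminus xy)$ outside $\Ind L$ are the sets $\{x,y\}\cup\sigma$ with $\sigma\in\Ind L'$. This gives an exact sequence
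\[
\sH_{k-1}(\Ind L';\Lambda)\to\sH_k(\Ind L;\Lambda)\to\sH_k(\Ind(L\setminus xy);\Lambda),
\]
and the claim follows by induction on the number of edges. Apply it to the line graph of $G$, noting that two adjacent edges of $G$ cover at most three vertices.
\end{proof}

\begin{theorem}\label{induced}
For every graph $G$, the group $\sH_k(G;\Lambda)$ is spanned by classes from induced subgraphs with at most $5k$ vertices.
\end{theorem}

\begin{proof}
We may assume that $G$ is loopless and that the group is nonzero. Take a set $S$ as in Lemma \ref{cover}, and let $U$ be its complement. We show that
\[
\bigoplus_{U'\subseteq U,\ |U'|\le2k}\sH_k(G[S\cup U'];\Lambda)\to\sH_k(G;\Lambda)
\]
is surjective. For a maximal ideal $\fp$ of $\Lambda$, the ring $B=\Lambda[t]_{\fp\Lambda[t]}$ is Noetherian and local, has infinite residue field, and is faithfully flat over $\Lambda_\fp$. It suffices to prove surjectivity with coefficients in each such $B$.

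Let $P=B[x_u\mid u\in U]$. Form a weighted graph $\Gamma$ on $S$ by keeping the edges of $G[S]$ and turning each edge $su$ with $u\in U$ into a half-edge at $s$ of weight $x_u$. It is split, and $K(\Gamma)$ is $\mathbb N^U$-graded. The component indexed by the indicator vector of $U'\subseteq U$ is $C(G[S\cup U'])\otimes B$. Multiplication by $\prod_{u\notin U'}x_u$ is the inclusion of this component in $C(G)\otimes B$. By Theorem \ref{reg}, $H_k(K(\Gamma))$ has multihomogeneous generators of total degree at most $2k$. Only generators of squarefree degree contribute to the component indexed by $U$, and this proves surjectivity.
\end{proof}

\begin{corollary}\label{torsgen}
The torsion subgroup of $\sH_k(G)$ is spanned by the images of torsion classes from induced subgraphs with at most $5k+5$ vertices.
\end{corollary}

\begin{proof}
The Bockstein map is a natural surjection from $\sH_{k+1}(G;\Z/m)$ onto the subgroup of $\sH_k(G)$ killed by $m$. Apply Theorem \ref{induced} for each $m$.
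\end{proof}

\begin{proof}[Proof of Theorem \ref{gens}]
Put $k=i+1$, and let $G$ be connected of genus at most $g$. Remove parallel edges inductively with Lemma \ref{reduce}(a), and then apply Theorem \ref{induced}. This shows that $\sH_k(G)$ is spanned by classes from loopless subgraphs $F$ with at most $5k$ vertices and edge multiplicities at most two.

Given such an $F$, contract a spanning forest of $G$ in which each tree contains exactly one vertex of $F$. Then delete edges outside $F$ for as long as the graph stays connected. The resulting minor $G'$ contains $F$ as a spanning subgraph, and $\cM(F)\subseteq\cM(G')\subseteq\cM(G)$. It has at most $5k$ vertices and at most $\min(25k^2,g+5k)$ edges. This proves the upper bounds.

By Lemma \ref{reduce}(b) and induction, a forest with $\sH_k\ne0$ has at least $3k$ vertices. Applying $G\mapsto G^+$ to the empty graph $k$ times gives a tree with $\sH_k=\Z$, and its connected minors are trees. Hence $v_{i,g}\ge3k$ and $e_{i,g}\ge3k-1$.

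Now let $g\ge1$ and $a=\min(i,\lfloor\sqrt g\rfloor)$. The graph $K_{a,a+1}$ has genus $a(a-1)\le g$. Orient its matchings by the order of the smaller side. Identify those of size $a$ with permutations of $a+1$ letters, the last value being the uncovered vertex. A matching of size $a-1$ lies in exactly two of them, with the same incidence sign, and these differ by a transposition $(j\ \ a{+}1)$. So $\sH_a(K_{a,a+1})$ is generated by $\sum_\pi\operatorname{sgn}(\pi)\pi$, and every nonzero cycle of degree $a$ involves every edge.

Apply $G\mapsto G^+$ to this graph $k-a$ times. By \eqref{plus}, the result has $\sH_k=\Z$, and any cycle avoiding an edge of $K_{a,a+1}$ represents zero. Therefore $e_{i,g}\ge a(a+1)\ge\frac12\min(i^2,g)$.
\end{proof}

\subsection{Prescribed torsion}

We describe $\Phi$ by saying that $a+b=c$ is imposed \textbf{at hole} $p$ when $(a,b,c,p)\in\Phi$. Using $o$, we can also impose $a=b$ or $a=0$. Our symbols will be tuples of boundedly many integers of $O(\log n)$ digits. Unused words of $W$ contribute only a free summand, and $\kappa$ is zero unless otherwise stated.

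The first construction builds $m$ from its digits, as Newman does for general simplicial complexes \cite{New}. Here each digit is stored in a single edge of the board.

\begin{proof}[Proof of Theorem \ref{realize}(a)]
Let $D=\lceil2n^2/h\rceil$, and write $m=\sum_{t=0}^{h-1}c_tD^{h-1-t}$ with $0\le c_t<D$. Put $p=2n$, so that $hD\le p^2$. For $0\le t<h$ and $0\le c<D$, define $j=j(t,c)$ and $j'=j'(t,c)$ by
\[
tD+c=(j-1)p+(j'-p-1),\qquad1\le j\le p<j'\le2p.
\]
The pair $(j,j')$ determines $(t,c)$.

Take the following board of size $2p$. Every token is joined to the position with the same number, and every token greater than $p$ is joined to position $0$. In addition, for each $t$, a digit edge joins token $j(t,c_t)$ to position $j'(t,c_t)$. There are $3p+h=O(h)$ edges. The states are:
\begin{itemize}
\item the identity $\pi_0$, with hole $0$;
\item for each $j'>p$, the state $\pi_{j'}$ with hole $j'$, obtained from $\pi_0$ by moving token $j'$;
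\item for each digit edge $(j,j')$, the state $\pi_{jj'}$ with hole $j$, obtained from $\pi_{j'}$ by moving token $j$.
\end{itemize}

Use symbols $x_{t,c}$ for $-1\le t\le h$ and $0\le c\le D$. At hole $0$, impose
\[
x_{t,0}=0,\qquad x_{t,c}+x_{t,1}=x_{t,c+1}\quad(c<D),\qquad x_{0,1}=x_{h,1}=0.
\]
For $0\le t<h$ and $0\le c<D$, use further symbols $s_{t,c},u_{t,c},w_{t,c}$, with $\kappa(u_{t,c})=j'(t,c)$ and $\kappa(w_{t,c})=j(t,c)$. Impose
\begin{align*}
x_{t,D}+x_{-1,c}=s_{t,c}\quad\text{and}\quad x_{t+1,1}+u_{t,c}&=s_{t,c}&&\text{at hole }0,\\
u_{t,c}&=w_{t,c}&&\text{at hole }j'(t,c),\\
w_{t,c}&=0&&\text{at hole }j(t,c).
\end{align*}
This program does not depend on the digits $c_t$. It uses only arithmetic on the indices, so it is efficient.

Write $x_t=[x_{t,1},\pi_0]$. The relations at hole $0$ amount to $x_0=x_h=0$, together with expressions for the other generators at $\pi_0$ in terms of the $x_t$. In particular,
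\[
Dx_t+cx_{-1}-x_{t+1}=[u_{t,c},\pi_0]=[u_{t,c},\pi_{j'}]=[w_{t,c},\pi_{j'}].
\]
If $c=c_t$, the last term equals $[w_{t,c},\pi_{jj'}]=0$. Otherwise $\pi_{j'}$ has no $j$-adjacent state, and the last term is subject to no further relation. The generators not mentioned so far share no relation with these. Hence $A$ has the direct summand
\[
\langle x_{-1},x_0,\dots,x_h\mid x_0=x_h=0,\ \ x_{t+1}=Dx_t+c_tx_{-1}\ (0\le t<h)\rangle\cong\Z/m.
\]
Now apply Proposition \ref{program}.
\end{proof}

The second construction uses the board as the memory of a long computation.

\begin{proof}[Proof of Theorem \ref{realize}(b)]
Let $D=\lceil2h/n\rceil$, $t=\lceil n/D\rceil$ and $r=tD\le3n$. Divide $1,\dots,r$ into $t$ consecutive groups of size $D$. Join each token to position $0$ and to all positions in its own group. This board has $r(D+1)=O(h)$ edges, and its states with hole $0$ form the group $(S_D)^t$.

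Consider a deterministic automaton of the following kind. A configuration is a pair $(\xi,\pi)$, where $\xi$ is a control value and $\pi$ is a state. If $\xi$ is not a halting value, the automaton moves a token $j(\xi)$ into the hole, stopping if the board does not allow this. It then changes the control value to $\delta(\xi,p,p')$, where $p$ and $p'$ are the holes before and after the move. Starting from hole $0$, it can read the position of token $j$ by moving $j$ twice. It can also exchange two tokens $j,j'$ of one group by moving $j,j',j$. Thus it can treat $\pi$ as an array supporting reads and swaps within groups.

Started with control value $\xi_0$ and hole $0$, our automaton reads the whole array, and halts with rejection unless it is the identity. Otherwise it runs through $(S_D)^t$ in lexicographic order and then halts with acceptance. To advance one group, it uses the usual successor rule: find the last ascent, swap its first entry with the last larger entry, and reverse the tail \cite[Section 7.2.1.2]{Knu}. A group with no ascent is reversed, and the preceding group is advanced instead. The control value need only hold a line number and boundedly many integers of size $O(r)$, and boundedly many arithmetic operations occur between moves. The accepting run has length
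\[
L\ge(D!)^t\ge D^{tD/2}\ge(2h/n)^{n/2}.
\]

Use symbols $z_{\xi,1},z_{\xi,2},z_{\xi,3}$ for each control value $\xi$. At every hole impose $z_{\xi,1}+z_{\xi,1}=z_{\xi,2}$ and $z_{\xi,1}+z_{\xi,2}=z_{\xi,3}$, and at hole $0$ impose $z_{\xi_0,1}=0$. For each nonhalting $\xi$ and positions $p\ne p'$, use a symbol $w=w_{\xi,p,p'}$ with $\kappa(w)=j(\xi)$, and impose
\[
w=z_{\xi,1}\ \text{ at hole }p,\qquad w=z_{\delta(\xi,p,p'),3}\ \text{ at hole }p'.
\]
This program is efficient.

For fixed $w$, adjacency identifies the generators $[w,\pi]$ in classes of size one or two, and two states in one class have different holes. Each class therefore occurs in at most two other relations. It occurs in two exactly when its states have holes $p$ and $p'$. Eliminating these classes shows that, up to a free summand, $A$ has one generator $z(\gamma)=[z_{\xi,1},\pi]$ for each configuration $\gamma=(\xi,\pi)$, with relations
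\[
z(\gamma)=3z(\gamma')\ \text{ for each step }\gamma\to\gamma',\qquad z(\xi_0,\pi)=0\ \text{ if }\eta(\pi)=0.
\]
In the graph of steps, the component of the accepting run is a tree directed toward its final configuration. The only configuration in it with control value $\xi_0$ and hole $0$ is the start of that run, since all others are rejected. This component therefore contributes a direct summand $\Z/3^L$. Proposition \ref{program} finishes the proof.
\end{proof}

\subsection{The torsion exponent}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{plus}, $\epsilon_{i,g}$ divides $\epsilon_{i+1,g}$, and it clearly divides $\epsilon_{i,g+1}$. Bounds that are uniform in finite $i$ and $g$ thus imply the infinite cases. So let both be finite, and note that $n\le h\le n^2$.

\emph{Upper bounds.} Apply Proposition \ref{genus} and then Corollary \ref{torsgen}. The torsion of $\sH_{i+1}(G)$ is a quotient of a direct sum of torsion subgroups of groups $\sH_j(F)$. Here $F$ is simple, with at most $\min(12g,5i+10)$ vertices and at most $12g$ edges. So $F$ has at most $Cn$ vertices and $Ch$ edges, for an absolute integer $C$.

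We use the inequality $\sum_{j\le b}\binom aj\le(\mathrm ea/b)^b$, valid for $1\le b\le a$. After adding isolated vertices, it shows that the number of such graphs $F$, and the number of matchings in each, are at most
\[
\nu=(\mathrm eCn^2/h)^{Ch}\qquad\text{and}\qquad\mu=(\mathrm eh/n)^{Cn},
\]
respectively.

We bound the torsion of each $F$ by the standard determinant estimate; compare \cite{Kal}. The order of the torsion of $\sH_j(F)$ divides every nonzero minor of $\partial_{j+1}$ whose size is the rank. Each column has at most $Cn$ nonzero entries, all equal to $\pm1$. By Hadamard's inequality, the torsion of $\bigoplus_j\sH_j(F)$ has order at most $(Cn)^{\mu}$. Hence
\[
\log q_{i,g}\le\mu\log(Cn)\qquad\text{and}\qquad\log\epsilon_{i,g}\le\nu\mu\log(Cn).
\]
Both upper bounds follow on taking logarithms, since $n\log(2h/n)\le2h$.

\emph{Lower bounds.} Now let $C$ be an integer bounding the implied constants in Theorem \ref{realize}. Put $n'=\lfloor n/C\rfloor$ and $h'=\min(\lfloor h/C\rfloor,n'^2)$. If $c_0$ is large, then $2\le n'\le h'\le n'^2$, with $n'\asymp n$ and $h'\asymp h$.

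The graphs that Theorem \ref{realize} provides for $n'$ and $h'$ have at most $i$ vertices and at most $g$ edges. Their groups $\sH_k$ therefore vanish for $k>i/2$. Repeated use of \eqref{plus} moves each prescribed summand to $H_i(\cM(G);\Z)$ for a connected graph $G$ of genus at most $g$.

By part (a), $\epsilon_{i,g}$ is divisible by every odd prime below $M=(2n'^2/h')^{h'}$. Chebyshev's estimate for the product of these primes gives
\[
\log\log\epsilon_{i,g}\ge h'\log(2n'^2/h')-O(1).
\]
By part (b),
\[
\log\log q_{i,g}\ge\tfrac12n'\log(2h'/n').
\]
Each logarithm on the right is at least $\log2$, and differs by $O(1)$ from the corresponding logarithm for $n$ and $h$. For $c_0$ large, these are the required bounds.
\end{proof}

\end{document}
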